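\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\xt}{{\mathbf{x}}}
\newcommand{\zt}{{\mathbf{z}}}
\newcommand{\rt}{{\mathbf{r}}}
\newcommand{\kt}{{\mathbf{k}}}
\newcommand{\tr}{\,\mathrm{tr}\,}
\newcommand{\Tr}{\,\mathrm{Tr}\,}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Anisotropy of the gluon field of a large nucleus:\\
exact amplitudes and a fixed point of high-energy evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A single gluon field configuration of the McLerran-Venugopalan model
scatters a color dipole anisotropically. We derive the azimuthal
amplitudes of the dipole S-matrix, for every harmonic and any number of
colors, in the limits of small and of large dipoles. We then solve the
JIMWLK evolution of the elliptic anisotropy of a small dipole to all
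orders in the double logarithm $\alpha_s Y\ln(1/r^2Q_s^2)$, for three
colors and without a Gaussian or large-$N_c$ approximation. The
anisotropy is never washed out in this regime. The root mean square
amplitude which enters two-dipole correlations starts at
$\sqrt2/3=0.471$ and tends to the fixed point $0.438$.
\end{abstract}

\maketitle

\section{Introduction}

One proposed origin of the azimuthal correlations seen in p+Pb
collisions~\cite{pPb} is that each configuration of the target's color
electric field singles out a transverse direction~\cite{KL,domains}.
Dumitru and Skokov~\cite{DS} tested this idea on a lattice. They
extracted the first four azimuthal amplitudes $A_n$ of the dipole
S-matrix in the McLerran-Venugopalan (MV) model~\cite{MV} and found a
large $A_2$. For small dipoles they also saw a nearly constant $A_4$ and
$A_3\sim r$, where a gradient expansion gives $r^2$ and $r^3$. For large
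dipoles all four amplitudes merged into one undetermined function.
Finally, $A_2$ decreased only slowly over several units of JIMWLK
evolution~\cite{JIMWLK}, although mean-field evolution removes
anisotropies exponentially fast~\cite{KL}. A simulation over a finite
range of rapidity cannot decide whether this decrease ever stops.

Later studies computed flow coefficients from lattice JIMWLK
evolution~\cite{Lappi,LSSV} and from multi-dipole correlators in Gaussian
ensembles~\cite{LSSV,multi}. A finite number of such correlators does not
determine $\langle A_n\rangle$, which involves a modulus and a ratio.
Moreover, the evolution of the four-gluon correlator does not
factorize~\cite{DJM}. The Gaussian approximation to JIMWLK~\cite{IT}
deviates from the lattice harmonics~\cite{LSSV}, and Lappi and
Triantafyllopoulos have recently shown that it is inaccurate for
correlators which begin with four-gluon exchange~\cite{LT}. The
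anisotropy is a quantity of this kind. The closest all-order results
known to us are the double logarithmic studies of the twist-four
anomalous dimension in deep inelastic scattering~\cite{twist4,BB}, to
which we compare below.

Our goal is to obtain the amplitudes analytically. In
Sec.~\ref{sec:results} we derive all $A_n$ in the MV model at small and
at large $r$, which accounts for the $r$-dependence reported in
Ref.~\cite{DS}. Section~\ref{sec:evol} contains the main result,
Eqs.~(\ref{eq:main}) and~(\ref{eq:fixed}). It is the exact solution for
the mean square elliptic amplitude in the double logarithmic limit of
JIMWLK evolution, and it approaches a non-zero fixed point.

\section{The Model}

Let $t\in[0,1]$ be the traversed fraction of the nucleus, and let
$W_t=W_t^at^a$ be the integral of $gA^+$ over $x^-$ up to that depth. In
the MV model $W_t$ is a Brownian motion in $t$. The Wilson line
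$V=V_{t=1}$ solves the Stratonovich equation
\be \label{eq:MV}
\ud V_t(\xt)=i\,\ud W_t(\xt)\circ V_t(\xt)~,\qquad
\langle \ud W^a(\xt)\,\ud W^b(\xt')\rangle
=\delta^{ab}\,G(|\xt-\xt'|)\,\ud t~,
\ee
with $V_0=1$ and
\be \label{eq:G}
G(r)=g^4\mu^2\int\frac{\ud^2k}{(2\pi)^2}\,
\frac{e^{i\kt\cdot\rt}}{(k^2+m^2)^2}
=\frac{g^4\mu^2}{4\pi m^2}\,mr\,K_1(mr)~.
\ee
Here $\mu^2$ is the variance of the color charge per unit area and $m$ is
an infrared cutoff. We write $N_g=N_c^2-1$. For adjoint vectors,
$A\cdot B=A^aB^a$ and $(A\times B)^a=f^{abc}A^bB^c$.

For a dipole centered at the origin, with size $r$ and azimuth $\phi$,
\be
\cS(\rt)=\frac1{N_c}\tr V^\dagger(\rt/2)\,V(-\rt/2)=1-D(\rt)+iO(\rt)~.
\ee
Denote by $\cS_n$, $D_n$, $O_n$ the coefficients of $e^{in\phi}$. Since
$\cS(-\rt)=\cS^*(\rt)$, the harmonics of $D$ are even and those of $O$
are odd. In each configuration we define
\be \label{eq:An}
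\cN=D_0~,\qquad A_n=2|\cS_n|/\cN\quad(n\ge1)~,
\ee
so that $D=\cN\,[1+A_2\cos2(\phi-\psi_2)+\cdots]$. Reference~\cite{DS}
uses $\frac\pi2A_n|\cos n\psi_n|$. This has the same mean because the
phase $\psi_n$ is uniform and independent of $A_n$. We shall also need
\be \label{eq:Abar}
\bar A_2^2=\frac{\langle\cN^2A_2^2\rangle}{\langle\cN^2\rangle}~,
\ee
which controls the angular correlation of two dipoles,
$\langle D(\phi)D(\phi')\rangle=\langle\cN^2\rangle
[1+\frac12\bar A_2^2\cos2(\phi-\phi')+\cdots]$.

\section{Implementation of the small dipole limit}

The MV field is not differentiable in $\xt$, so we avoid a gradient
expansion. We expand instead in $\epsilon$, where
$\epsilon^2=2[G(0)-G(r)]$, and keep the full angular dependence.

The product $U_t(\xt)=V_t^\dagger(0)V_t(\xt)$ obeys
\be
\ud U=i\,\ud X\circ U~,\qquad
\ud X(\xt)=V^\dagger(0)\,[\ud W(\xt)-\ud W(0)]\,V(0)~.
\ee
The It\^o correction to $\ud X$ is proportional to $[t^a,t^a]=0$. Thus
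$\ud X$ is a color rotation of $\ud W(\xt)-\ud W(0)$ which is common to
all $\xt$ and depends only on earlier $t$. By L\'evy's characterization
of Brownian motion~\cite{RY}, $X(\xt)$ is exactly Gaussian, with the law
of $W(\xt)-W(0)$. Iterating the equation for $U$ once, the
Burkholder-Davis-Gundy inequality~\cite{RY} gives
$U=1+iX+{\cal O}(\epsilon^2)$ on the circle $|\xt|=r/2$. Here
${\cal O}(\epsilon^k)$ is a random variable whose $p$-th absolute moment
is at most $c_p\epsilon^{kp}$ for every $p$, uniformly in $\phi$.

Now write $V^\dagger(\rt/2)V(-\rt/2)=e^{-i\Theta}$, with $\Theta$ the
traceless logarithm of smallest norm. On SU($N_c$) this norm is bounded
by a constant times $\|e^{-i\Theta}-1\|$. Hence
$\Theta=\Phi+{\cal O}(\epsilon^2)$ with
$\Phi(\phi)=X(\rt/2)-X(-\rt/2)$, and
\be \label{eq:DO}
D=\frac{\Phi\cdot\Phi}{4N_c}+{\cal O}(\epsilon^3)~,\qquad
O=\frac{d^{abc}\Phi^a\Phi^b\Phi^c}{24N_c}+{\cal O}(\epsilon^4)~.
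\ee

The Fourier series $\Phi=\sum_j\Phi_je^{ij\phi}$ contains only odd $j$,
and $\Phi_{-j}=\Phi_j^*$. By rotational invariance the $\Phi_j^a$ with
$j>0$ are independent complex Gaussians. Expanding the plane wave in
Eq.~(\ref{eq:G}) in Bessel functions gives their variances,
\be
\sigma_j=4g^4\mu^2\int\frac{\ud^2k}{(2\pi)^2}\,
\frac{J_j^2(kr/2)}{(k^2+m^2)^2}~.
\ee
For $j\ge3$ we may set $m=0$ and use
$\int_0^\infty\ud u\,J_j^2(u)/u^3=1/[4j(j^2-1)]$. The variance $\sigma_1$
then follows from $2\sum_{j>0}\sigma_j=\epsilon^2$ and the expansion of
$K_1$. With $\sigma=g^4\mu^2r^2/8\pi$ we obtain, as $r\to0$,
\be \label{eq:spectrum}
\frac{\sigma_j}{\sigma}\to\kappa_j=\frac1{j(j^2-1)}\quad(j\ge3)~,\qquad
\frac{\sigma_1}{\sigma}=L+o(1)~,\qquad
L=\ln\frac4{mr}-\gamma_E-\frac14~,
\ee
where we used $\kappa_3+\kappa_5+\cdots=\frac34-\ln2$. The mode $j=1$ is
the electric field seen by the dipole. In a smooth field the other
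variances would scale as $r^{2j}$. Here they are all of order $r^2$ and
are suppressed only by the logarithm.

To average the ratios~(\ref{eq:An}) we must control small values of
$\cN$. All $A_n$ are bounded, because $|O|\le{\rm const}\times D$ on
SU($N_c$). By Eq.~(\ref{eq:DO}), the event $\cN<|\Phi_1|^2/4N_c$ requires
either $|\Phi_1|^2<\epsilon^{5/2}$ or a remainder larger than
$\epsilon^{5/2}/4N_c$. Its probability is therefore at most of order
$\epsilon^{N_g/2}$. This is negligible compared to $1/L$, and for
$N_c\ge3$ also compared to $\epsilon^2/L$; for $N_c=2$ one has
$O\equiv0$. Outside this event $1/\cN\le4N_c/|\Phi_1|^2$, which has
moments of all orders below $N_g\ge3$. By H\"older's inequality, the
first two moments of $A_n$ may thus be computed from the leading terms of
Eqs.~(\ref{eq:DO}) and~(\ref{eq:spectrum}).

\section{Results} \label{sec:results}

We begin with $r\to0$, where $\cN\simeq|\Phi_1|^2/2N_c$. Write the
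$j=\pm1$ part of $\Phi$ as $r^kE^k$, with two real Gaussian color vectors
$E^1$ and $E^2$, and define
\be \label{eq:MP}
M^{ab}=E^{ka}E^{kb}~,\qquad P=(E^1+iE^2)\cdot(E^1+iE^2)~.
\ee
Then $\cN\propto\Tr M$ and $A_2=|P|/\Tr M$. The Gram matrix
$E^k\cdot E^l$ has the Wishart density. In the variables $\Tr M$ and $P$,
and for unit variance, it is proportional to
$[(\Tr M)^2-|P|^2]^{(N_g-3)/2}e^{-\Tr M/2}$. Hence $A_2$ becomes
independent of $\cN$, with density
\be \label{eq:power}
p(A_2)=(N_c^2-2)\,A_2\,(1-A_2^2)^{(N_c^2-4)/2}~,\qquad
\langle A_2\rangle=
\frac{\sqrt\pi\,\Gamma(\frac{N_c^2}2)}{2\,\Gamma(\frac{N_c^2+1}2)}~,\qquad
\langle A_2^2\rangle=\bar A_2^2=\frac2{N_c^2}~.
\ee
This is the power distribution known from the eccentricity of Gaussian
point sources~\cite{power}, with the $N_g$ gluon colors acting as the
sources. For SU(3), $\langle A_2\rangle=35\pi/256=0.430$.

The logarithmic correction to $\bar A_2$ is very small. To first order in
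$1/L$, Wick's theorem gives
$(4N_c)^2\langle|D_2|^2\rangle=2N_g(\sigma_1^2+2\sigma_1\sigma_3)$ and
$(4N_c)^2\langle\cN^2\rangle=N_g^2\epsilon^4+4N_g\sigma_1^2$. For SU(3)
this yields $\bar A_2^2=\frac29(1-0.018/L)$, in line with the plateau
seen in Ref.~\cite{DS}. The height quoted there, slightly above $20\%$,
is half of our $\langle A_2\rangle$. It does agree with the mean of the
Fourier moment $|D_2|/\cN=A_2/2$, which is $0.215$. We suspect a
difference of normalization but cannot verify this. The ratio of standard
deviation to mean does not depend on the normalization. For the estimator
of Ref.~\cite{DS} we find $[(128/105)^2-1]^{1/2}=0.70$, consistent with
the large fluctuations reported there.

For even $n\ge4$ the leading term is
$2N_cD_n=\Phi_1\cdot\Phi_{n-1}+\Phi_1^*\cdot\Phi_{n+1}$. At fixed
$\Phi_1$ this is a complex Gaussian of variance
$|\Phi_1|^2(\sigma_{n-1}+\sigma_{n+1})$, while $|\Phi_1|^2/\sigma_1$ has a
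Gamma distribution of shape $N_g$. Therefore
\be \label{eq:even}
{\rm Prob}(\sqrt L\,A_n>a)\to
\left[1+\frac{a^2}{4(\kappa_{n-1}+\kappa_{n+1})}\right]^{-N_g},\qquad
\langle A_n\rangle\simeq
\frac{\sqrt\pi\,\Gamma(N_g-\frac12)}{\Gamma(N_g)}
\sqrt{\frac{\kappa_{n-1}+\kappa_{n+1}}L}~.
\ee
For SU(3), $\langle A_4\rangle\simeq0.147/\sqrt L$. Thus $A_4$ does vanish
as $r\to0$, but so slowly that it appears constant on a lattice.

For the odd harmonics let $d(A,B,C)=d^{abc}A^aB^bC^c$. The leading terms
of $24N_cO_n$ are $3d(\Phi_1,\Phi_1,\Phi_1^*)$ for $n=1$,
$d(\Phi_1,\Phi_1,\Phi_1)$ for $n=3$, and
\be
3d(\Phi_1,\Phi_1,\Phi_{n-2})+6d(\Phi_1,\Phi_1^*,\Phi_n)
+3d(\Phi_1^*,\Phi_1^*,\Phi_{n+2})
\ee
for $n\ge5$. In units of $d^{abc}d^{abc}=N_g(N_c^2-4)/N_c$, their mean
squares are $18\sigma_1^3$, $6\sigma_1^3$ and
$18\sigma_1^2(\sigma_{n-2}+2\sigma_n+\sigma_{n+2})$. The length and the
direction of $\Phi_1$ are independent, so dividing by $\cN^2$ only
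changes a moment of the Gamma distribution. With
$\langle\cN\rangle\simeq N_g\sigma_1/2N_c$ we find
\begin{align}
\langle A_1^2\rangle&\simeq3\langle A_3^2\rangle\simeq
\frac{N_c^2-4}{N_c^2(N_c^2+1)}\,\langle\cN\rangle~, \label{eq:odd}\\
\langle A_n^2\rangle&\simeq\frac{N_c^2-4}{N_c^2(N_c^2-1)}\,
\frac{\kappa_{n-2}+2\kappa_n+\kappa_{n+2}}L\,\langle\cN\rangle
\qquad(n=5,7,\dots)~. \label{eq:odd5}
\end{align}
Every odd amplitude is linear in $r$, up to a factor $\sqrt L$ for $n=1$
and $3$. In particular, $A_3\sim r$ is the true asymptotic power. The
same cubic color invariant generates both $A_1$ and $A_3$.

We now turn to $r\to\infty$ at fixed $m$. Cut off the kernel
$K_0(m|\xt|)$, which relates $W$ to the charges, at a distance
proportional to $\ln r$. If the discarded field has variance $\delta^2$,
then $\langle\tr V^\dagger V_{\rm cut}\rangle/N_c=e^{-C_F\delta^2/2}$. We
can therefore make the root mean square change of $\cS$ smaller than any
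given power of $1/r$. After the cut, a joint cumulant of
$\cS(\phi_1),\dots,\cS(\phi_k)$ vanishes unless all angles agree modulo
$\pi$ to within a constant times $\ln r/r$. As $|\cS|\le1$, the $k$-th
cumulants of the $\sqrt r\,\cS_n$ are at most of order
$r^{1-k/2}\ln^{k-1}r$ and vanish for $k\ge3$. The $\sqrt r\,\cS_n$ with
$n\ge1$ thus become complex Gaussians, which are independent by
rotational invariance. Likewise $\cN$ concentrates at
$1-\bar\cS(\infty)$, where $\bar\cS(u)=e^{-C_F[G(0)-G(u)]}$ is the
average S-matrix.

To find the variances, take two dipoles whose ends are pairwise a
distance $u$ apart, so that their relative angle is $2u/r$. By
Eq.~(\ref{eq:MV}), the average tensor product of two neighboring Wilson
lines equals $\bar\cS(u)e^{-C_RG(u)/2}$ in a color channel $R$ with
Casimir $C_R$ and dimension $d_R$. The two ends are independent, so the
covariance of the dipoles is
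\be
c_\pm(u)=\frac{\bar\cS^2(u)}{N_c^2}\sum_Rd_R\,e^{-C_RG(u)}
-\bar\cS^2(\infty)~.
\ee
The sum runs over the $q\bar q$ channels for $c_+$, which belongs to
$\langle\cS\cS^*\rangle$, and over the $qq$ channels for $c_-$, which
belongs to $\langle\cS\cS\rangle$. Integration over the relative angle
gives
$\langle|\cS_n|^2\rangle\simeq\frac2{\pi r}\int_0^\infty\ud u\,
[c_++(-1)^nc_-]$. Each $A_n$ then has a Rayleigh distribution with mean
\be \label{eq:large}
\langle A_n\rangle\simeq\frac1{1-\bar\cS(\infty)}
\left[\frac2r\int_0^\infty\!\ud u\,\big(c_++(-1)^nc_-\big)\right]^{1/2}
\approx\frac1{N_c}\left[\frac2r\int_0^\infty\!\ud u\,
\big(\bar\cS^2(u)-\bar\cS^2(\infty)\big)\right]^{1/2}.
\ee
The last form holds for $N_c\ge3$ and omits the non-singlet channels,
which are exponentially small in $g^4\mu^2/m^2$. It does not depend on
$n$, as was observed for $n\le4$ in Ref.~\cite{DS}. For a profile
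$\bar\cS(u)=e^{-u^2Q_s^2/4}$ it equals $(2\pi)^{1/4}/(N_c\sqrt{rQ_s})$.

\section{High-energy evolution} \label{sec:evol}

At fixed coupling, JIMWLK evolution is the Stratonovich
equation~\cite{JIMWLK,Langevin}
\be \label{eq:JIMWLK}
\ud V(\xt)=\frac i\pi\int\ud^2z\,K^i(\xt-\zt)
\left[V(\xt)\,\ud\eta^i(\zt)
-V(\zt)\,\ud\eta^i(\zt)\,V^\dagger(\zt)V(\xt)\right]~,
\ee
where $K^i(\xt)=x^i/\xt^2$ and
$\langle\ud\eta^{ia}(\zt)\,\ud\eta^{jb}(\zt')\rangle=
\alpha_s\delta^{ij}\delta^{ab}\delta^2(\zt-\zt')\,\ud Y$. We start from
the MV model with saturation scale $Q_s$ and set
\be
\tau=\frac{\alpha_sN_c}\pi\,Y~,\qquad
\ell=\ln\frac1{r^2Q_s^2}~,\qquad \xi=\tau\ell~.
\ee
The double logarithmic approximation (DLA) is the limit $\ell\to\infty$
at fixed $\xi$. We shall show that in this limit, for SU(3),
\be \label{eq:main}
\bar A_2^2(\xi)=\frac{{\cal I}[2\chi]}{{\cal I}[1]}~,\qquad
{\cal I}[f]=\int_{{\rm Re}\sqrt w=3}\frac{\ud w}{2\pi i}\,
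\frac{I_2(2\sqrt{w\xi})}{w^2}\,\frac{f(w)}{(1+v)(v-\chi)}~.
\ee
Here $I_2$ is a modified Bessel function, $v=\sqrt{1-4/w}$,
$\chi=h/(8+h)$, and
\be \label{eq:h}
h=1-\frac{75w-155-20\Sigma}{60w^2-25w-51+(20w-24)\Sigma}~,\qquad
\Sigma=\cfrac1{1+\cfrac{5/(3w)}{1+\cfrac{5/(3w)}{1+\cfrac{9/(3w)}{1+\cdots}}}}~.
\ee
The numerators in $\Sigma$ run through $5,5,9,9,13,13,\dots$. It follows
from Eq.~(\ref{eq:main}) that
\be \label{eq:fixed}
\bar A_2(0)=\frac{\sqrt2}3=0.471~,\qquad
\lim_{\xi\to\infty}\bar A_2(\xi)=0.438~.
\ee
The derivation has four steps. The first reduces Eq.~(\ref{eq:JIMWLK}) by
the usual counting of leading logarithms. The other three involve no
further approximation.

{\em Reduction to the electric field.} Emissions at $|\zt|\gtrsim1/Q_s$
rotate all Wilson lines near the origin by common matrices, which cancel
in $\cS$. Their remaining contribution to $D$ is of order
$\tau r^2Q_s^2$, without a factor $\ell$. At shorter distances $V=e^{iX}$
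with small $X$, up to those rotations. The It\^o form of the linearized
Eq.~(\ref{eq:JIMWLK}) is
\be \label{eq:lin}
\ud X(\xt)=\frac1\pi\int\ud^2z\,K^i(\xt-\zt)\,
\ud\eta^i(\zt)\times[X(\xt)-X(\zt)]
-\frac{\ud\tau}{2\pi}\int\ud^2z\,\frac{X(\xt)-X(\zt)}{(\xt-\zt)^2}~,
\ee
where the drift is the gluon Regge trajectory~\cite{CH}.

Let $E^k(s)$ be the gradient of $X$ at the origin, averaged over a
distance $e^{-s/2}/Q_s$. To leading logarithmic accuracy
$X(\zt)-X(0)=z^jE^j(s)$ with $s=\ln(1/\zt^2Q_s^2)$. Indeed, the gradient
accumulates contributions from all longer wavelengths while the remainder
does not, cf.\ Eq.~(\ref{eq:spectrum}). We subtract Eq.~(\ref{eq:lin}) at
$\xt=\pm\rt/2$. Only the region $r\ll|\zt|\ll1/Q_s$ produces a logarithm,
and there
$K^i(\xt-\zt)\simeq[-z^i+x^k(\delta^{ik}-2\hat z^i\hat z^k)]/\zt^2$. The
noise in a shell of thickness $\ud s$ enters only through
\be
\ud\zeta^{kj}(s)=\frac1\pi\int_{\rm shell}\frac{\ud^2z}{|\zt|}\,
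(2\hat z^i\hat z^k-\delta^{ik})\,\hat z^j\,\ud\eta^i(\zt)~,\qquad
\langle\ud\zeta^{kj,a}\,\ud\zeta^{k'j',b}\rangle=
\delta^{kk'}\delta^{jj'}\delta^{ab}\,\frac{\ud s\,\ud\tau}{2N_c}~.
\ee
With $\ud\theta(\ell)=\int_0^\ell\ud\zeta^{jj}(s)$ we obtain
\be \label{eq:DLA}
\ud E^k(\ell)=\int_0^\ell\ud\zeta^{kj}(s)\times E^j(s)
-\ud\theta(\ell)\times E^k(\ell)
-\frac{\ud\tau}2\int_0^\ell\ud s\,[E^k(\ell)-E^k(s)]~.
\ee
In the MV model each logarithmic shell adds an independent Gaussian to
$E^k$. At $\tau=0$ the $E^{ka}(s)$ are therefore independent Brownian
motions in $s$, which we normalize to variance $s$. In terms of
Eq.~(\ref{eq:MP}), $\bar A_2^2=\langle|P|^2\rangle/\langle(\Tr M)^2\rangle$.

{\em Evolution in $\tau$ and in $\ell$.} The second term of
Eq.~(\ref{eq:DLA}) generates an adjoint rotation $\Omega_\tau(\ell)$,
defined by $\ud\Omega=-\ud\theta\times\Omega-\frac\ell2\Omega\,\ud\tau$
and $\Omega_0=1$. A hat will denote a quantity at $(\tau,\ell)$ rotated
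by $\Omega_\tau^{-1}(\ell)$. By It\^o's rule the drift of $\hat E^k$ has
three parts: the drift in Eq.~(\ref{eq:DLA}), the term
$-\frac\ell2E^k\ud\tau$, and
$\ud\theta\times\ud E^k=[\ell E^k(\ell)-\frac12\int_0^\ell\ud s\,E^k(s)]\,\ud\tau$.
They cancel, which leaves
\be \label{eq:mart}
\ud\hat E^k=\Omega^{-1}\!\int_0^\ell\ud\zeta^{kj}(s)\times E^j(s)~,\qquad
\ud\hat E^{ka}\,\ud\hat E^{k'b}=\tfrac12\delta^{kk'}\hat Q^{ab}\ud\tau~,
\qquad Q=\int_0^\ell\ud s\,{\cal K}M(s)~,
\ee
with $({\cal K}M)^{ab}=f^{aec}f^{bed}M^{cd}/N_c$. The drift of $\hat M$ in
$\tau$ is thus $\hat Q$. In particular,
$\langle M^{ab}\rangle=2\ell\,\delta^{ab}I_1(2\sqrt\xi)/\sqrt\xi$.

There is a similar statement in $\ell$. For
$e^k=E^k(\ell+\delta)-E^k(\ell)$ and $\Omega=\Omega_\tau(\ell)$,
Eq.~(\ref{eq:DLA}) gives
\be
\ud(\Omega^{-1}e^k)=\Omega^{-1}\!\int_\ell^{\ell+\delta}\!
\Big\{\ud\zeta^{kj}(s)\times E^j(s)-\ud\zeta^{jj}(s)\times E^k(\ell+\delta)
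-\tfrac12\ud\tau\,\ud s\,[E^k(\ell+\delta)-E^k(s)]\Big\}~.
\ee
Hold the noise and the initial data at $s\le\ell$ fixed. The conditional
mean of $\Omega^{-1}e^k$ obeys a homogeneous linear equation and remains
zero. To leading order in $\delta$, its covariance comes from the noise
$\ud\zeta^{kj}-\delta^{kj}\ud\zeta^{ii}$, which in two dimensions has the
same law as $\ud\zeta^{kj}$. Adding the initial variance, we find that
the drift of $M$ in $\ell$, rotated by $\Omega_\tau^{-1}(\ell)$, is
\be \label{eq:elldrift}
2\cdot{\bf 1}+\int_0^\tau\ud\tau'\,{\cal K}\hat M(\tau',\ell)~.
\ee

{\em Correlators in each color channel.} From here on $N_c=3$. The
symmetric tensor $M$ has components $M_R$ with $R=1,8,27$ and
$C_R=0,3,8$. On these ${\cal K}$ has eigenvalues $\lambda_R=1-a_R$, where
\be
a_R=\frac{C_R}{2N_c}=0,~\tfrac12,~\tfrac43~,\qquad
\lambda_R=1,~\tfrac12,~-\tfrac13~.
\ee
Let $\delta M=M-\langle M\rangle$. Subtracting the mean removes the
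constant from Eq.~(\ref{eq:elldrift}).

Both drifts compare fields which are rotated at different scales. The
relative rotation $\Omega_\tau^{-1}(s+u)\Omega_\tau(s)$ is driven by
$\Omega_\tau^{-1}(s)[\ud\theta(s+u)-\ud\theta(s)]$. When the noise at
scales below $s$ is fixed, it is a Brownian motion on the group with
variance $u/N_c$ per color and unit $\tau$. Its increment over an
interval $t$ therefore averages to $e^{-a_Rut}$ in channel $R$.

First fix the history up to $\tau$, and let ${\cal M}(t,\ell)$ be the
conditional mean of $\delta M_R(\tau+t,\ell)$ rotated by
$\Omega_\tau(\ell)\Omega_{\tau+t}^{-1}(\ell)$. The field $M(s)$ in $Q$
does not depend on the noise between $s$ and $\ell$, so the relative
rotation may be averaged separately. This gives
\be \label{eq:area}
\partial_t{\cal M}(t,\ell)=\lambda_R\int_0^\ell\ud s\,
e^{-a_R(\ell-s)t}\,{\cal M}(t,s)~.
\ee
Next fix all scales up to $\ell$, and take the conditional mean of
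$\delta M_R(\tau,\ell+u)$ rotated by $\Omega_\tau^{-1}(\ell)$. The field
at $\tau'$ in Eq.~(\ref{eq:elldrift}) does not depend on later noise.
This mean therefore obeys Eq.~(\ref{eq:area}) too, with
$(t,\ell,s)\to(u,\tau,\tau')$. A Laplace transform in $\ell$ solves
Eq.~(\ref{eq:area}):
\be \label{eq:k}
{\cal M}(t,\ell)={\cal M}(0,\ell)
+\int_0^\ell\ud u\,k_t(u)\,{\cal M}(0,\ell-u)~,\qquad
1+\int_0^\infty\ud u\,e^{-pu}k_t(u)
=\Big(1+\frac{a_Rt}p\Big)^{\lambda_R/a_R}.
\ee
For the singlet the last expression is to be read as $e^{t/p}$.

Now define
\be
H(u)=\langle\Tr\delta M_R(\tau,\ell)\,\delta M_R(\tau,\ell+u)\rangle~,\qquad
Z(t)=\langle\Tr\delta\hat M_R(\tau,\ell)\,\delta\hat M_R(\tau+t,\ell)\rangle~,
\ee
and $T_R^c=H(0)=Z(0)$. In each correlator we replace the second factor by
its conditional mean~(\ref{eq:k}). This expresses $H$ through $Z$, and $Z$
through $H$. After a Laplace transform $(\tau,\ell)\to(\omega,\gamma)$,
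for which we keep the same symbols,\footnote{The transforms exist for
$\omega\gamma>8$. Equation~(\ref{eq:mart}) and the Schwarz inequality
show that $\nu=\langle(\Tr M)^2\rangle^{1/2}$ obeys
$\partial_\tau\nu\le2\int_0^\ell\ud s\,\nu$, so that
$\nu\le{\rm const}\times\ell\,e^{2\sqrt{2\xi}}$.} the closed system is
\be \label{eq:HZ}
H(u)=T_R^c+\int_0^\infty\!\ud t\,e^{-\omega t}k_u(t)\,Z(t)~,\qquad
Z(t)=T_R^c+\int_0^\infty\!\ud u\,e^{-\gamma u}k_t(u)\,H(u)~.
\ee
Put $w=\omega\gamma$. By Eq.~(\ref{eq:area}), $|k|$ is bounded by the
singlet kernel. For $w>4$ the system is then a contraction, with factor
$4/w$, in the supremum norm with weights $e^{-\gamma u/2}$ and
$e^{-\omega t/2}$. It suffices to exhibit a solution of finite norm.

We try $H=T_R^c\,\varphi_R(\gamma u)$ and $Z=T_R^c\,\varphi_R(\omega t)$.
Substitution into Eq.~(\ref{eq:HZ}) verifies
\be
\varphi_1(y)=e^{(1-v)y/2}~,\qquad \varphi_8(y)=1+\frac y{2w-1}~,
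\ee
where for the octet $k_t(u)=t/2$. For $R=27$ we take
$\varphi_{27}(y)=\int_0^\infty\ud\Pi(x)\,e^{-xy}$ with a probability
measure $\Pi$. The condition becomes
\be \label{eq:Pi}
\int\ud\Pi(x)\,e^{-xy}
=\int\ud\Pi(x')\Big[1+\frac{4y}{3w(1+x')}\Big]^{-1/4}.
\ee
Consider the symmetric probability density proportional to
$(xx')^{-3/4}e^{-3w(x+x'+xx')/4}$. The integrand on the right is the mean
of $e^{-xy}$ at fixed $x'$ for this density. Its marginal,
$\ud\Pi\propto x^{-3/4}(1+x)^{-1/4}e^{-3wx/4}\,\ud x$, therefore solves
Eq.~(\ref{eq:Pi}).

We only need the numbers $b_R$ defined by
$2\lambda_R\int_0^\infty\ud u\,e^{-\gamma u}H(u)=\omega\,b_RT_R^c$. For
$R=27$ we use the classical continued fraction~\cite{Wall}
\be
\frac{\int_0^\infty\ud x\,e^{-x}x^{a-1}(1+zx)^{-b}}
{\int_0^\infty\ud x\,e^{-x}x^{a-1}(1+zx)^{1-b}}
=\frac1{1+}\;\frac{az}{1+}\;\frac{bz}{1+}\;\frac{(a+1)z}{1+}\;
\frac{(b+1)z}{1+}\cdots
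\ee
with $a=\frac14$, $b=\frac54$, $z=4/(3w)$. It gives
$\int\ud\Pi/(1+x)=[1+\Sigma/(3w)]^{-1}$, with $\Sigma$ from
Eq.~(\ref{eq:h}). Altogether,
\be \label{eq:b}
b_1=1-v~,\qquad b_8=\frac2{2w-1}~,\qquad b_{27}=-\frac2{3w+\Sigma}~.
\ee

{\em Coupling the channels.} Let $T_R=\langle\Tr M_R^2\rangle$ and
$J_R=\langle\Tr Q_RM_R\rangle$. By color invariance,
$\langle Q^{ab}M^{cd}\rangle=\sum_RJ_R{\cal P}_R^{ab,cd}/d_R$, where
${\cal P}_R$ projects on channel $R$. It\^o's rule and
Eq.~(\ref{eq:mart}) then give
\be \label{eq:T}
\partial_\tau T=2(1+\Lambda)J~,\qquad
\Lambda_{RR'}=\frac{{\cal P}_R^{ab,cd}\,{\cal P}_{R'}^{ac,bd}}{d_{R'}}~,
\qquad
\Lambda=\begin{pmatrix}
\frac18&\frac18&\frac18\\[2pt]
1&-\frac3{10}&\frac15\\[2pt]
\frac{27}8&\frac{27}{40}&\frac7{40}
\end{pmatrix}.
\ee
This is the SU(3) recoupling matrix of Ref.~\cite{BB}, rescaled by
$\sqrt{d_R/d_{R'}}$. Initially $T=(36,32,108)\,\ell^2$. We may therefore
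write $T=(1+\Lambda)F$, where $\partial_\tau F=2J$ and
$F=(32\ell^2,0,0)$ at $\tau=0$. Since $|P|^2=2\Tr M^2-(\Tr M)^2$,
\be \label{eq:PF}
\langle(\Tr M)^2\rangle=8T_1~,\qquad
\langle|P|^2\rangle=2\,(F_1+F_8+F_{27})~.
\ee

Only the singlet has a disconnected part. It is
\be \label{eq:T0}
T_0=\frac{\langle\Tr M\rangle^2}8
=32\ell^2\sum_{k\ge0}\binom{2k+2}{k+1}\frac{\xi^k}{k!\,(k+2)!}
\quad\longrightarrow\quad\frac{128}{\omega\gamma^3\,v(1+v)}~,
\ee
where the arrow denotes the Laplace transform. The connected part of
$J_R$ is $\lambda_R$ times the integral of $H$ over the softer scale. By
the definition of $b_R$, the transform of $\partial_\tau F=2J$ is
\be \label{eq:F}
F_1-T_0=b_1(T_1-T_0)~,\qquad F_8=b_8T_8~,\qquad F_{27}=b_{27}T_{27}~.
\ee
With $p=w-\frac65$ and $q=\frac32w+\frac{47}{40}+\frac12\Sigma$, the last
two equations read $pF_8-\frac15F_{27}=F_1$ and
$\frac{27}{40}F_8+qF_{27}=-\frac{27}8F_1$. Hence
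\be \label{eq:hpq}
\frac{F_1+F_8+F_{27}}{F_1}
=1+\frac{q-\frac{27}8p-\frac{27}{20}}{pq+\frac{27}{200}}=h~,
\ee
which is the function in Eq.~(\ref{eq:h}). The first row of $\Lambda$
gives $F_1=(1-\chi)T_1$, and the first of Eqs.~(\ref{eq:F}) becomes
$(v-\chi)T_1=vT_0$. The transforms of the two moments are therefore
\be \label{eq:sol}
\langle(\Tr M)^2\rangle=\frac{1024}{\omega\gamma^3\,(1+v)(v-\chi)}~,\qquad
\langle|P|^2\rangle=2\chi\,\langle(\Tr M)^2\rangle~.
\ee

It remains to locate the singularities. The continued fraction $\Sigma$
converges and has positive coefficients. By Stieltjes' theorem~\cite{Wall},
$\Sigma/w$ is an average of $1/(w+x)$ over some probability distribution
on $x\ge0$. Consider the two regions ${\rm Re}\sqrt w\ge2$ and
$|v|\le\frac12$. In the first,
$|w+x|=|\sqrt w+i\sqrt x|\,|\sqrt w-i\sqrt x|\ge4$, so $|w|\ge4$ and
$|\Sigma|\le|w|/4$. In the second, ${\rm Re}\,w\ge\frac{16}5$ and
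${\rm Re}\,\Sigma>0$. In both regions $|p|\ge2$ and $|q|\ge4.3$.
Equation~(\ref{eq:hpq}) then gives $|h-1|<\frac32$, so $\chi$ is analytic
with $|\chi|<\frac5{11}$.

Any zero of $v-\chi$ in the first region must therefore lie in the disk
$|v|<\frac12$. By Rouch\'e's theorem that disk contains exactly one zero
$v_*$, which is simple. It is real and positive, because $v-\chi$ is
negative at $v=0$ and positive at $v=\frac12$. The equation $v=\chi$ is
solved by
\be \label{eq:root}
w_*=4.037~,\qquad \Sigma=0.755~,\qquad h=0.8473~,\qquad v_*=0.0958~.
\ee
These values can be checked by hand, since successive approximants of
$\Sigma$ bracket it.

The function $\ell^2I_2(2\sqrt{w'\xi})/(w'\xi)$ has the transform
$[\omega\gamma^3(1-w'/w)]^{-1}$. Cauchy's formula in the region
${\rm Re}\sqrt w\ge3$ thus inverts Eq.~(\ref{eq:sol}) and yields
Eq.~(\ref{eq:main}). We now move the contour to ${\rm Re}\sqrt w=2$. The
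new integral is bounded by a constant times $e^{4\sqrt\xi}$. The residue
at $w_*>4$ grows like $\xi^{-1/4}e^{2\sqrt{w_*\xi}}$ and dominates both
the numerator and the denominator. Hence
\be \label{eq:identity}
\bar A_2^2(\infty)=2\chi(w_*)=2\sqrt{1-4/w_*}=0.192~,
\ee
which proves Eq.~(\ref{eq:fixed}). Also,
$\partial_\tau\langle|P|^2\rangle=4\langle\Tr QM\rangle\ge0$, so
$\bar A_2$ is positive at every finite $\xi$. Being continuous with a
positive limit, it is bounded away from zero for all $\xi$.

As a check we compute the initial slope directly, for any $N_c$. At
$\tau=0$ Wick's theorem gives $\langle\Tr QM\rangle=\frac43N_g\ell^3$ and
$\langle\Tr Q\Tr M\rangle=(2N_g^2+\frac43N_g)\ell^3$. Together with
$\partial_\tau\langle(\Tr M)^2\rangle=2\langle\Tr Q\Tr M+\Tr QM\rangle$
this leads to
\be \label{eq:slope}
\bar A_2^2=\frac2{N_c^2}
\Big[1-\frac13\Big(1+\frac1{N_c^2}\Big)\xi+{\cal O}(\xi^2)\Big]~.
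\ee
For SU(3) the coefficient is $-\frac{10}{27}$. The same number follows
from Eq.~(\ref{eq:main}) with $h=1-5/(4w)+\cdots$. A Gaussian ensemble
would give $\bar A_2^2=2/N_c^2$ for all $\xi$. The decrease is thus
entirely a non-Gaussian effect, and its relative size does not vanish at
large $N_c$.

The solution also reconciles Refs.~\cite{KL} and~\cite{DS}. By
Eq.~(\ref{eq:mart}) the quantity $P$ has no drift. Averaged over the
JIMWLK noise it keeps its initial value, while $\Tr M$ grows. The initial
anisotropy is therefore diluted, as in mean-field evolution. The noise,
however, keeps generating new anisotropy in random directions, and at the
fixed point the two effects balance.

Finally, the pole $\gamma=w_*/\omega$ is the anomalous dimension of the
twist-four gluon operator. Bartels and Levin, Ryskin and Shuvaev
discovered that it lies slightly beyond the two-ladder value
$w=4$~\cite{twist4}. Equation~(\ref{eq:identity}) shows that this small
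shift determines the asymptotic anisotropy. Our Eqs.~(\ref{eq:F}) have
the structure of the Faddeev equations of that problem. If the
exponential in Eq.~(\ref{eq:area}) is dropped, then
$b_R=1-\sqrt{1-4\lambda_R/w}$, and $b_R/(1-b_R)$ is the two-ladder
propagator in Eq.~(2.26) of Ref.~\cite{BB}. That exponential is the
Sudakov factor of a colored gluon pair, familiar from multiparton
scattering~\cite{MA}. It is itself a double logarithm, and
Eq.~(\ref{eq:b}) includes it exactly. Its numerical effect is small:
without it $w_*=4.038$ and $\bar A_2(\infty)=0.441$.

\section{Summary}

We have derived the azimuthal amplitudes which Ref.~\cite{DS} studied
numerically. For small dipoles in the MV model $A_2$ has the
parameter-free distribution~(\ref{eq:power}). The higher even amplitudes
fall only like $1/\sqrt{\ln(1/mr)}$. All odd amplitudes are linear in $r$
up to logarithms, with $\langle A_1^2\rangle=3\langle A_3^2\rangle$. For
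large dipoles the harmonics share the $1/\sqrt r$ law of
Eq.~(\ref{eq:large}).

In the double logarithmic limit the JIMWLK equations for the four-point
function of the electric field close, and we have solved them for three
colors. The amplitude $\bar A_2$ first decreases, as the lattice
amplitude does. It tends to a fixed point only $7\%$ below its MV value,
so the anisotropy of small dipoles survives to all orders in the double
logarithm.

This statement concerns the weighted amplitude~(\ref{eq:Abar}), for
fixed coupling and for dipoles with $\ell\gg1$ and $\ell\gg\tau$. We have
not determined the full distribution of $A_2$ after evolution. The region
$r\sim1/Q_s(Y)$, and the effect of Pomeron loops emphasized in
Ref.~\cite{KL}, also remain open.

\end{document}
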